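\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\title{How many vertices does it take to be happy?\\ Tight bounds for emulating temporal reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[lemma]
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{open}{Open question}

\begin{document}
\maketitle

\begin{abstract}
A temporal graph is \emph{happy} if each edge has one time label and adjacent edges have different labels. Casteigts, Corsini, and Sarkar proved that happy graphs can emulate the reachability of any temporal graph, at the price of auxiliary vertices. Their semaphore technique uses two of them per contact, hence at least quadratically many on dense graphs.

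We determine the true price up to a constant factor. For graphs on $n$ vertices, $\Theta(n^2/(\log n\log\log n))$ vertices are necessary and sufficient in the worst case. More generally, if the reachability graph has at most $m$ arcs, the answer is $\Theta(n+m/(\kappa\log\kappa))$ over the whole range of $m$, where $\kappa=\max\{2,\log n/\log(2n^2/m)\}$. The upper bound applies to every directed graph, and its number of edges has optimal order too. The lower bound holds for strict journeys with a single time step, even if the emulating graph is an arbitrary temporal graph with non-strict journeys. In contrast, graphs of the non-strict setting can be made happy with $O(n^{3/2})$ vertices.
\end{abstract}

\section{Introduction}

A temporal graph $\G=(V,E,\lambda)$ is a finite undirected graph in which each edge $e$ carries a non-empty finite set $\lambda(e)\subseteq\mathbb{N}$ of presence times. A vertex reaches another if some path between them can be followed chronologically. The reachability relations that can arise in this way depend on whether times must increase along a path (\emph{strictness}), whether adjacent edges must have different times (\emph{properness}), and whether each edge is limited to one time (\emph{simpleness}).

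Casteigts, Corsini, and Sarkar~\cite{CCS24} organized the resulting settings into a hierarchy, by means of separations and transformations. D\"oring~\cite{D25} settled the comparisons that they left open and treated directed temporal graphs. Erlebach, Michail, and Morawietz~\cite{EMM25} then showed that recognizing reachability graphs is NP-complete in all the undirected settings. At the bottom of the hierarchy are the \emph{happy} graphs, which are both simple and proper. They have become a common model for hardness results~\cite{CDMZ26,CKM26} and structural studies~\cite{CCS26}.

The hierarchy collapses when auxiliary vertices are allowed. The \emph{semaphore technique}~\cite[Theorem~2]{CCS24} turns a graph of the strict setting with $n$ vertices and $\mu$ contacts into a happy graph with $n+2\mu$ vertices and $4\mu$ edges, and it preserves the reachability among the original vertices. A directed version appears in~\cite{D25}. In the language of gossip, Fenner, Johnson, and Kambites~\cite{FJK18} had earlier embedded every $n\times n$ Boolean matrix in the reachability matrix of a proper graph on $n(n+1)$ vertices. All these constructions are at least quadratic on dense inputs. A covering theorem of Lupanov~\cite{L56} readily gives $O(n^2/\log n)$, as we explain below. We are not aware of a better upper bound, nor of any superlinear lower bound stated in the literature.

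In this paper, we close the gap. Let $m$ bound the number of arcs of the reachability graph, and let
\begin{equation}\label{eq:kappa}
\kappa=\kappa(n,m)=\max\left\{2,\ \frac{\log n}{\log(2n^2/m)}\right\},
\end{equation}
with logarithms in base $2$. We prove that the number of vertices needed in the worst case is
\[
\Theta\left(n+\frac{m}{\kappa\log\kappa}\right),
\quad\text{which is}\quad
\Theta\left(\frac{n^2}{\log n\,\log\log n}\right)
\quad\text{when $m$ is unrestricted.}
\]
This strengthens both sides of~\cite{CCS24}. The transformation to happy graphs is replaced by one whose numbers of vertices and edges both have optimal order. The separation between ``simple \& strict'' and ``non-strict'' is shown to survive the addition of almost quadratically many vertices. We also show that this cost is due to strictness, since $O(n^{3/2})$ vertices suffice for an input of the non-strict setting.

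Section~\ref{sec:definitions} contains the definitions and a basic gadget. Section~\ref{sec:cost} proves the separation, then the two transformations, and draws their consequences. Section~\ref{sec:conclusion} discusses what remains open.

\section{Temporal Graphs}
\label{sec:definitions}

A \emph{contact} of $\G$ is a pair $(e,t)$ with $t\in\lambda(e)$. A \emph{journey} is a sequence of contacts whose edges form a path and whose times are non-decreasing. In the \emph{strict} setting, the times are required to increase; in the \emph{non-strict} setting, they are not. The \emph{reachability graph} $\R(\G)$ has an arc $(u,v)$, for $u\neq v$, whenever a journey leads from $u$ to $v$. All our directed graphs (digraphs) are loopless.

\subsection{Settings and emulation}

The graph $\G$ is \emph{simple} if every edge has one label, \emph{proper} if adjacent edges have no label in common, and \emph{happy} if it is both. All journeys of a proper graph are strict. Thus, the settings ``happy'', ``proper'', and ``simple \& non-strict'' are special cases of ``non-strict''.

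\begin{definition}[Emulation]
A temporal graph $\HH$ \emph{emulates} a digraph $D$ on vertex set $V$ if $V\subseteq V(\HH)$ and $\R(\HH)[V]=D$. The vertices of $V$ are \emph{original}, and the other ones are \emph{auxiliary}.
\end{definition}

Up to renaming vertices, $\HH$ emulates $\R(\G)$ exactly when it is induced-reachability equivalent to $\G$ in the sense of~\cite{CCS24}.

\subsection{Proper graphs as sequences of calls}
\label{sec:calls}

We use the vocabulary of gossip. List the contacts of a proper graph chronologically, breaking ties arbitrarily, and refer to them as \emph{calls}. At first, each vertex \emph{knows} only itself. In a call, each endpoint learns all the vertices that the other one knows. Then $u$ reaches $v$ if and only if $v$ knows $u$ at the end. The \emph{state} of a vertex is the set of \emph{original} vertices that it currently knows.

Conversely, a sequence of calls becomes a proper graph by giving time $i$ to the $i$-th call, and this graph is happy if no pair calls twice. Exchanging two consecutive disjoint calls does not affect their results. Reversing the sequence reverses the reachability relation.

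Every graph of the non-strict setting has the same reachability graph as a proper graph on the same vertices~\cite{CCS24}. One way to see this is to go through the times in order. For each connected component of the edges present at that time, let one vertex call all the others, and then call them all again.

\subsection{What do simple gadgets give? (Example of bicliques)}

\begin{definition}[Relay]
A \emph{relay} over $V$ is a sequence of calls on a non-empty set $W$ of new vertices, in which no pair calls twice, together with two partial maps $\inp,\out:W\to V$. Its \emph{size} is $|W|$. It \emph{serves} the pairs $(\inp(x),\out(y))$ such that $y$ knows $x$ at the end (possibly $x=y$).
\end{definition}

\begin{lemma}\label{lem:relay}
Let $D$ be a digraph on $n$ vertices. Suppose that the pairs served by a collection of relays are exactly the arcs of $D$. If these relays have $N$ vertices and $\mu$ calls in total, then $D$ is emulated by a happy graph with $n+N$ vertices and at most $\mu+2N$ edges.
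\end{lemma}

\begin{proof}
Take the relays to be vertex-disjoint. First make all the calls $\{\inp(x),x\}$, then run the relays, and finally make all the calls $\{y,\out(y)\}$. No pair calls twice, because a vertex with $\inp(x)=\out(x)$ would serve a loop.

After the first phase, an original vertex $a$ has state $\{a\}$. An auxiliary vertex $x$ has state $\{\inp(x)\}$, or the empty state if $\inp(x)$ is undefined. In the last phase, each auxiliary vertex makes at most one call. So an original vertex $b$ learns exactly what the vertices of $\out^{-1}(b)$ knew after the second phase. The original vertices among these are the $a$ such that $(a,b)$ is served.
\end{proof}

One arc can be served by a relay of size one, so $n+m$ vertices suffice for any digraph with $m$ arcs. A biclique $A\times B$ can be served by a relay of size $|A|+|B|+1$: a hub calls one input vertex for each element of $A$, and then one output vertex for each element of $B$. The arcs of any digraph can be covered by bicliques with $\sum(|A|+|B|)=O(n^2/\log n)$~\cite{L56,JS13}, which gives an emulation of that order.

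We will see that the number of \emph{edges} cannot be brought below this order. Saving further vertices therefore requires each of them to be used many times, although a vertex never forgets and always tells everything it knows. The question is how much reuse is possible.

\section{Cost of the settings in terms of vertices}
\label{sec:cost}

We first bound the amount of reuse (Section~\ref{sec:separation}), then show that the bound can be attained (Section~\ref{sec:transformations}). The results are combined in Section~\ref{sec:summary}. Implicit constants are absolute unless stated otherwise.

\subsection{Separation: ``simple \& strict'' $vs.$ ``non-strict''}
\label{sec:separation}

A proper graph on $N$ vertices can have $\binom N2$ calls in which someone learns something~\cite{BDF15}, so counting all sequences of calls gives no superlinear bound. We count instead the results of sequences whose states remain small.

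Fix a set $W$ of $N\ge2$ vertices and the set $V\subseteq W$ of original vertices. For an integer $k\ge 2$, a \emph{$k$-bounded outcome} is a tuple $(A_v)_{v\in W}$ of sets of size at most $k$ that are the final states of some sequence of calls on $W$. For a digraph $D$ on $V$, let $D^\circ$ consist of its arcs and of all pairs $(a,a)$ with $a\in V$. The first lemma adapts a threshold argument for rectifier networks that goes back to Nechiporuk (see~\cite{JS13}).

\begin{lemma}\label{lem:split}
Suppose that $D^\circ$ contains no product $A\times B$ with $|A|,|B|>k$. If $D$ is emulated by a proper graph on $W$, then there are two $k$-bounded outcomes $(A_v)$ and $(B_v)$ such that $D^\circ=\bigcup_{v\in W}A_v\times B_v$.
\end{lemma}

\begin{proof}
Say that a call is \emph{early} if the state that it produces has size at most $k$, and \emph{late} otherwise. States only grow, so at every vertex the early calls precede the late ones. By exchanging consecutive disjoint calls, we may assume that all early calls come first.

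Let $A_v$ be the state of $v$ after the early calls, so that $|A_v|\le k$. Let $B_v$ be the set of original vertices that $v$ reaches using only late calls, including $v$ itself if it is original. Then $(B_v)$ is the tuple of final states when the late calls alone are run in reverse order. Cutting each journey between its early and late parts gives $D^\circ=\bigcup_v A_v\times B_v$.

It remains to bound $|B_v|$. If $v$ has no late call, then $|B_v|\le 1$. Otherwise, let $A$ be the state produced by its first late call, so that $|A|>k$. A late journey from $v$ begins with this call or a later one, so every vertex of $B_v$ eventually knows all of $A$. Hence $A\times B_v\subseteq D^\circ$, and $|B_v|\le k$.
\end{proof}

A vertex can change its state $k$ times, and naming a partner takes $\log N$ bits. This suggests $k\log N$ bits per vertex. The next lemma shows that on average only $O(\log k)$ partners per vertex have to be named in full.

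\begin{lemma}\label{lem:count}
The number of $k$-bounded outcomes is at most $2^{O(N(k+\log N)\log k)}$.
\end{lemma}

\begin{proof}
Fix a sequence of calls with a $k$-bounded outcome. Let $\F$ be the family of all non-empty states that occur during this sequence, including the initial ones. The states of one vertex form a chain, so $|\F|\le Nk$. We will give a short description of $\F$, based on a small dictionary of states.

\medskip\noindent\emph{(Dictionary.)}
Let $\gamma(0)=0$ and $\gamma(r)=2+\lfloor\log_{3/2}r\rfloor$ for $r\geq1$. Put $\Lambda=\gamma(k)=O(\log k)$. For $\D\subseteq\F$ and a state $X$, define the \emph{level} of $X$ by
\[
\varphi_\D(X)=\min_{\C\subseteq\D}\Big(|\C|+\gamma\big(|X\setminus{\textstyle\bigcup}\C|\big)\Big).
\]
This is an integer between $0$ and $\Lambda$. It cannot decrease when $X$ grows, and it cannot increase when $\D$ grows. Fix a family $\D\subseteq\F$ that minimizes
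\[
k^2|\D|+\sum_{Y\in\F}\varphi_\D(Y).
\]
Comparing $\D$ with the empty family gives $|\D|\le N\Lambda/k$.

For $X,Y\in\F$, say that $X$ \emph{helps} $Y$ if $\varphi_{\D\cup\{X\}}(Y)<\varphi_\D(Y)$. This depends only on $X$, $Y$, and $\D$. Comparing $\D$ with $\D\cup\{X\}$ shows that each $X$ helps at most $k^2$ members of $\F$. Finally, say that a state is \emph{covered} if it is contained in the union of at most $\Lambda$ members of $\D$.

\begin{claim}\label{claim:helps}
Let $X,Y,Z\in\F$ have the same level, with $X,Y\subseteq Z$. If $Z$ is not covered, then $X$ helps $Y$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:helps}]
Let $\C$ attain the minimum for $Z$, and let $S=Z\setminus\bigcup\C$. As $|\C|\le\Lambda$ and $Z$ is not covered, $S$ is non-empty. We have
\[
|\C|+\gamma(|S|)=\varphi_\D(Z)=\varphi_\D(X)\le|\C|+\gamma(|X\cap S|).
\]
Thus $\gamma(|X\cap S|)=\gamma(|S|)$, which forces $|X\cap S|>\frac23|S|$. It follows that $|S\setminus X|<\frac13|S|<(\frac23)^2|S|$. Hence $\gamma(|S\setminus X|)\le\gamma(|S|)-2$, also when $S\setminus X$ is empty. Using the family $\C\cup\{X\}$, we obtain
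\[
\varphi_{\D\cup\{X\}}(Y)\le\varphi_{\D\cup\{X\}}(Z)\le|\C|+1+\gamma(|S|)-2=\varphi_\D(Y)-1.\qedhere
\]
\end{proof}

\noindent\emph{(Description.)}
Let $Z\in\F$ be a state of size at least $2$ that is not covered. The first call that produces $Z$ merges two states $X$ and $Y$. Both are proper subsets of $Z$, so both are non-empty and belong to $\F$. We say that $Z$ is \emph{cheap} if $X$, $Y$, and $Z$ have the same level, and \emph{expensive} otherwise. In the second case, the call raises the level of one of its endpoints. Hence there are at most $N\Lambda$ expensive states.

Let $\F_{<s}$ consist of the members of $\F$ of size less than $s$. Ranks below refer to a fixed order on the subsets of $V$. We record the following data.
\begin{enumerate}
\item \emph{The dictionary.} It consists of at most $N\Lambda/k$ sets of size at most $k$, which takes $O(N\Lambda\log N)$ bits.

\item \emph{The covered states.} The covered states of a vertex form an initial segment of its chain. If there are any, we name at most $\Lambda$ members of $\D$ that cover the last one. We list the elements of this state in the order in which they were learned, as positions in the union of these members. We then mark the prefixes of the list that are states. This takes $O(\Lambda\log(Nk)+k\log(\Lambda k))$ bits per vertex.

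\item \emph{The expensive states.} For each of them, we give $|Z|$ and the ranks of $X$ and $Y$ in $\F_{<|Z|}$. This takes $O(N\Lambda\log(Nk))$ bits in total.

\item \emph{The cheap states.} Here $X$ helps $Y$, by Claim~\ref{claim:helps}. We represent $Z$ by a triple: its size, the rank of $X$ in $\F_{<|Z|}$, and the rank of $Y$ among the members of $\F_{<|Z|}$ that $X$ helps. We record only the \emph{set} of these triples. It has at most $Nk$ elements, from a universe of size $k\cdot Nk\cdot k^2$. There are at most $(ek^3)^{Nk}$ such sets, so this takes $O(Nk\log k)$ bits.

\item \emph{The final states.} We give their ranks in $\F\cup\{\emptyset\}$, using $O(N\log(Nk))$ bits.
\end{enumerate}

The members of $\F$ of size one are the singletons of $V$. For $s\ge2$, once $\F_{<s}$ is known, items 1 to 4 determine the members of size $s$. So $\F$ can be recovered by induction, and item~5 then gives the outcome. The total length is $O(N(k+\log N)\log k)$ bits.
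\end{proof}

\begin{theorem}\label{th:lower}
There is a constant $c>0$ such that the following holds for all $n\ge2$ and $2\le m\le n(n-1)$, with $\kappa$ as in~\eqref{eq:kappa}. There is a graph $\G$ in the ``simple \& strict'' setting, with $n$ vertices and all labels equal to $1$, such that $\R(\G)$ has at most $m$ arcs and every graph of the non-strict setting that emulates $\R(\G)$ has at least $cm/(\kappa\log\kappa)$ vertices and at least $cm/\kappa$ contacts.
\end{theorem}

\begin{proof}
If all the edges of a static graph are given label $1$, the strict reachability graph is that same graph, with each edge seen as two arcs. For $m<100$, a graph with one edge proves the statement if $c$ is small. Assume now that $m\ge100$. Then $\kappa\le\log n$, so the quantity $\beta=m\log n/\kappa$ is at least $100$.

Let $m'=\lfloor m/4\rfloor\ge m/5$ and $p=m'/\binom n2$. We have $p\le\frac12$ and $p\le m/n^2$, so
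\[
\log(1/p)\ \ge\ \tfrac12\log(2n^2/m)\ \ge\ \frac{\log n}{2\kappa}.
\]
Put $s=\lceil6\kappa\rceil$, so that $p^s\le n^{-3}$. A uniformly random graph on $V$ with $m'$ edges contains $K_{s,s}$ with probability at most $n^{2s}p^{s^2}\le n^{-s}\le\frac12$. The number of $K_{s,s}$-free graphs with $m'$ edges is therefore at least
\[
\frac12\binom{\binom n2}{m'}\ \ge\ \frac12\,p^{-m'}\ \ge\ 2^{\beta/10-1}\ \ge\ 2^{\beta/20}.
\]
These graphs satisfy the hypothesis of Lemma~\ref{lem:split} with $k=2s$, because two sets of size more than $2s$ contain disjoint subsets of size $s$.

We first count those that can be emulated with at most $N=\lfloor cm/(\kappa\log\kappa)\rfloor$ vertices, where $c\le1$. There are none if $N<n$. Otherwise, we may take the emulating graph to be proper (Section~\ref{sec:calls}) and pad it to a fixed set of $N\le n^2$ vertices. By Lemma~\ref{lem:split}, the emulated graph is determined by two $k$-bounded outcomes. Since $k+\log N=O(\log n)$ and $\log k=O(\log\kappa)$, Lemma~\ref{lem:count} leaves at most $2^{O(N\log n\log\kappa)}\le2^{O(c\beta)}$ possibilities.

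Next, we count those that can be emulated with at most $cm/\kappa$ contacts. Without its isolated auxiliary vertices, such an emulating graph has at most $3n^2$ vertices. Its reachability is determined by the chronological list of the edges of its contacts, with one more bit per contact to indicate a tie with the previous one. This again leaves at most $2^{O(c\beta)}$ possibilities.

For $c$ small enough, both counts are at most $2^{\beta/40}$. Their sum is less than $2^{\beta/20}$, so some graph belongs to neither class.
\end{proof}

\subsection{Transformations}
\label{sec:transformations}

We give two transformations into happy graphs. The \emph{mixing technique} applies to any digraph and matches Theorem~\ref{th:lower}. The \emph{rotation technique} applies to the non-strict setting, where it is much cheaper in the worst case.

\subsubsection{Mixing technique: any setting $\to$ ``happy''}

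The proof of Lemma~\ref{lem:count} indicates what an optimal construction should look like. A typical vertex should double its state about $\log\kappa$ times, and each partner should be chosen among polynomially many candidates. The following gadgets have this shape. They are lifts (see~\cite{AL02}) of the hypercube labeled by dimensions, which was used by Kempe, Kleinberg, and Kumar~\cite{KKK02}.

Fix integers $d\ge2$ and $z\ge1$. Let $q=2^d$, $W=\{0,1\}^d\times\{1,\dots,z\}$, and $w=|W|=qz$. The first coordinate of a vertex is its \emph{type}.

\begin{definition}[Mixer]
A \emph{mixer} consists of $d$ successive rounds of calls on $W$. Round $\ell$ is a perfect matching in which the types of two matched vertices differ exactly in bit $\ell$.
\end{definition}

No pair calls twice in a mixer. Moreover, consider an interval $I$ of rounds and a vertex $x$. By induction on $|I|$, the vertices that $x$ reaches during $I$, counting $x$ itself, consist of exactly one vertex of each type that agrees with the type of $x$ outside $I$. The same holds for the vertices that reach $x$ during $I$. So both sets have size $2^{|I|}$.

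Let $K_\ell(v)$ be the set of the $2^\ell$ vertices of $W$ that $v$ knows after round $\ell$. For a mixer $L$, put
\[
P(L)=\{(x,v): v\in W,\ x\in K_d(v)\}.
\]
This set has $qw$ pairs, and each vertex occurs $q$ times in each coordinate. We first show that a random mixer is very unlikely to agree with a prescribed sparse relation. The factor $d$ in the exponent is the source of the gain of $\log\kappa$.

\begin{lemma}\label{lem:spread}
Let $Q\subseteq W\times W$ be such that each vertex occurs at most $\Delta$ times in each coordinate. For a uniformly random mixer $L$,
\[
\Pr\Big[\,|P(L)\setminus Q|\le\frac{qw}{4}\,\Big]\le\left(\frac{4e\,q^2\Delta^2}{z}\right)^{wd/4}.
\]
\end{lemma}

\begin{proof}
Say that $u$ and $u'$ are \emph{linked} in round $\ell$ if there are $x\in K_{\ell-1}(u)$, $x'\in K_{\ell-1}(u')$, and $v\in W$ such that $(x,v),(x',v)\in Q$. This depends only on the first $\ell-1$ rounds. By choosing $x$, $v$, $x'$, and $u'$ in turn, we see that each $u$ is linked to at most $q^2\Delta^2$ vertices.

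Suppose that $|P(L)\setminus Q|\le qw/4$, and fix a round $\ell$. The set $P(L)$ is the union of the blocks $K_\ell(u)\times\{v\}$, where $u$ ranges over $W$ and $v$ ranges over the $2^{d-\ell}$ vertices that $u$ reaches during rounds $\ell+1,\dots,d$. The sizes of the blocks add up to $qw$, so the blocks are disjoint. If $u'$ is the partner of $u$ in round $\ell$, such a block has two halves, $K_{\ell-1}(u)\times\{v\}$ and $K_{\ell-1}(u')\times\{v\}$. If $u$ and $u'$ are not linked, one of the halves is disjoint from $Q$. Counting both endpoints, each call of round $\ell$ between unlinked vertices accounts for $2\cdot2^{d-\ell}\cdot2^{\ell-1}=q$ pairs of $P(L)\setminus Q$. There are thus at most $w/4$ such calls. So in \emph{every} round, at least $w/4$ of the $w/2$ calls join linked vertices.

Now condition on the first $\ell-1$ rounds. Round $\ell$ consists of independent uniform bijections between sets of size $z$. In one bijection, $r$ given vertices of the same side all receive linked partners with probability at most
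\[
\frac{(q^2\Delta^2)^r}{z(z-1)\cdots(z-r+1)}\le\left(\frac{e\,q^2\Delta^2}{z}\right)^r,
\]
because the denominator is at least $(z!)^{r/z}\ge(z/e)^r$. Represent each call by its endpoint whose bit $\ell$ is $0$. There are at most $2^{w/2}=4^{w/4}$ ways to choose $w/4$ such endpoints. Hence round $\ell$ has at least $w/4$ calls between linked vertices with conditional probability at most $(4eq^2\Delta^2/z)^{w/4}$. Multiplying over the $d$ rounds gives the result.
\end{proof}

The next lemma is the basic form of dependent random choice~\cite{FS11}. We include its short proof.

\begin{lemma}\label{lem:drc}
Let $D$ be a digraph with $n$ vertices and $\delta n^2$ arcs. If $\delta^{2q}n\ge w+1$, then there is a set $U$ of $w$ vertices, any $q$ of which have at least $\sqrt n$ common out-neighbors.
\end{lemma}

\begin{proof}
Pick $2q$ vertices uniformly and independently, and let $U_0$ be the set of their common in-neighbors. By convexity, the expected size of $U_0$ is at least $\delta^{2q}n$. A set of $q$ vertices with fewer than $\sqrt n$ common out-neighbors lies in $U_0$ with probability at most $n^{-q}$, so the expected number of such sets in $U_0$ is at most $1$. Deleting one vertex from each of them leaves at least $w$ vertices in expectation.
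\end{proof}

We can now find an efficient relay in any digraph. The idea is that many mixers can be plugged into the same outputs, by a pigeonhole argument in the spirit of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST54}. Lemma~\ref{lem:spread} then provides several of them that do substantially different work.

\begin{lemma}[Mixing technique]\label{lem:mixing}
There is a constant $c_0>0$ with the following property. Let $D$ be a digraph with $n$ vertices and $r\ge1$ arcs, and let $\kappa=\kappa(n,r)$. There is a relay, of some size $N$ and with $O(N\log\kappa)$ calls, that serves only arcs of $D$ and serves at least $c_0N\kappa\log\kappa$ of them.
\end{lemma}

\begin{proof}
If $\kappa$ is below any fixed constant, a relay of size one serving one arc suffices, provided $c_0$ is small. So assume that $\kappa$ is large. Then $\kappa=\log n/\log(2/\delta)\le\log n$, where $\delta=r/n^2$, and $n$ is large too.

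Let $q=2^d$ be the power of two with $\kappa/16<q\le\kappa/8$, and put
\[
t=\lfloor d/20\rfloor\ge1,\qquad z=\lfloor n^{1/3}\rfloor,\qquad w=qz.
\]
We have $\delta^{2q}\ge n^{-2q/\kappa}\ge n^{-1/4}$ and $t\le q\le\log n$. Since $n$ is large,
\begin{equation}\label{eq:parameters}
\delta^{2q}n\ge w+1,\qquad tw\le\sqrt n,\qquad \frac{4e\,q^2(tq)^2}{z}\le n^{-1/4}.
\end{equation}
Let $U$ be given by Lemma~\ref{lem:drc}, and fix a bijection $f:W\to U$.

\medskip\noindent\emph{(Choice of the outputs.)}
Consider any mixer. For every $v\in W$, the $q$ vertices of $f(K_d(v))$ have at least $tw$ common out-neighbors. We can therefore choose greedily \emph{pairwise disjoint} sets $B_v$ of size $t$, for $v\in W$, such that $B_v$ consists of common out-neighbors of $f(K_d(v))$. Make such a choice for every mixer. There are at most $n^{tw}$ possible families $(B_v)$, so one family is chosen by a set $\mathcal L$ that contains at least a fraction $n^{-tw}$ of all mixers. Fix this family. Then
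\begin{equation}\label{eq:valid}
(f(x),b)\text{ is an arc of }D\text{ whenever }L\in\mathcal L,\ (x,v)\in P(L),\text{ and }b\in B_v.
\end{equation}

\noindent\emph{(Choice of the mixers.)}
We select $L_1,\dots,L_t\in\mathcal L$ in turn. To select $L_j$, apply Lemma~\ref{lem:spread} to $P(L_1)\cup\dots\cup P(L_{j-1})$ with $\Delta=tq$. By~\eqref{eq:parameters}, the mixers that add at most $qw/4$ new pairs form a fraction at most $n^{-wd/16}<n^{-tw}$ of all mixers. So some $L_j\in\mathcal L$ adds more than $qw/4$ new pairs. In the end, $Q=P(L_1)\cup\dots\cup P(L_t)$ has at least $tqw/4$ pairs.

\medskip\noindent\emph{(The relay.)}
Take $t$ disjoint copies of $W$. Write $x_j$ for the $j$-th copy of $x$, and set $\inp(x_j)=f(x)$. For each $v\in W$, add a hub $h_v$, and for each $b\in B_v$, add a vertex $y_{v,b}$ with $\out(y_{v,b})=b$. First run $L_j$ on the $j$-th copy, for all $j$. Then each hub $h_v$ calls $v_1,\dots,v_t$, and after that it calls the vertices $y_{v,b}$.

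No pair calls twice. The size is $N=(2t+1)w\le3tw$, and the number of calls is $twd/2+2tw=O(N\log\kappa)$. The served pairs are exactly the pairs $(f(x),b)$ with $(x,v)\in Q$ and $b\in B_v$. They are arcs of $D$ by~\eqref{eq:valid}. As $f$ is injective and the sets $B_v$ are disjoint, their number is
\[
t|Q|\ \ge\ \frac{t^2qw}{4}\ \ge\ \frac{tq}{12}\,N .
\]
Finally, $q=\Theta(\kappa)$ and $t=\Theta(\log\kappa)$.
\end{proof}

\begin{theorem}\label{th:upper}
Let $n\ge2$ and $1\le m\le n(n-1)$, with $\kappa$ as in~\eqref{eq:kappa}. Every digraph with $n$ vertices and at most $m$ arcs is emulated by a happy graph with $n+O(m/(\kappa\log\kappa))$ vertices and $O(m/\kappa)$ edges.
\end{theorem}

\begin{proof}
Write $\kappa_i=\kappa(n,i)$ and $g(i)=\kappa_i\log\kappa_i$. Both are non-decreasing in $i$. Apply Lemma~\ref{lem:mixing}, delete the served arcs, and repeat until no arc is left. A step that starts with $r$ arcs and serves $s$ of them uses a relay of size at most
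\[
\frac{s}{c_0\,g(r)}\le\frac1{c_0}\sum_{i=r-s+1}^{r}\frac1{g(i)}.
\]
The total size of the relays is thus at most $c_0^{-1}\sum_{i=1}^m1/g(i)$.

Let $j\geq1$ be an integer, and suppose that $m/2^j<i\le m/2^{j-1}$. Then
\[
\log(2n^2/i)\le\log(2n^2/m)+j\le(j+1)\log(2n^2/m).
\]
So $\kappa_m\le(j+1)\kappa_i$, and $g(m)\le(j+1)^2g(i)$ because $\kappa_i\geq2$. Consequently,
\[
\sum_{i=1}^m\frac1{g(i)}\le\frac{m}{g(m)}\sum_{j\ge1}\frac{(j+1)^2}{2^{j-1}}=O\left(\frac{m}{\kappa\log\kappa}\right).
\]
Every relay has $O(\log\kappa)$ calls per vertex, and Lemma~\ref{lem:relay} completes the proof.
\end{proof}

\subsubsection{Rotation technique: ``non-strict'' $\to$ ``happy''}

A graph of the non-strict setting can already be seen as a sequence of calls, so the only difficulty is that a pair may call several times. We replace each vertex by a team whose members take turns to represent it.

\begin{theorem}\label{th:rotation}
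Let $\G$ be a graph with $n$ vertices in the non-strict setting. Then $\R(\G)$ is emulated by a happy graph with $O(n^{3/2})$ vertices.
\end{theorem}

\begin{proof}
Represent $\G$ by a sequence of calls, and delete the calls in which nobody learns anything. At most $n(n-1)$ calls remain. Let $d_v$ be the number of calls of $v$, and let $r_v=\lceil\sqrt{d_v}\,\rceil$. A vertex with $d_v=0$ is left isolated. Every other vertex $v$ receives a team $T_v$ of $4r_v$ auxiliary vertices. It begins by calling one of them, which starts a \emph{term} as the \emph{leader} of $T_v$.

We simulate the calls in order and maintain three invariants. The leader of $T_v$ has the current state of $v$ in the simulated sequence. Every member of $T_v$ has a subset of that state. No member of $T_v$ has started more than $r_v$ terms.

A member of $T_v$ is \emph{eligible} if it is not the leader, has had no call with the current leader, and has started fewer than $r_v$ terms. To simulate a call $\{u,v\}$, choose eligible members $a\in T_u$ and $b\in T_v$ that have had no call with each other. The leader of $T_u$ calls $a$, the leader of $T_v$ calls $b$, and then $a$ calls $b$. The vertices $a$ and $b$ become the new leaders. This preserves the invariants and repeats no pair.

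Let us check that $a$ and $b$ exist. A term involves at most two calls inside the team, and the current term has involved at most one so far. Hence the first two conditions exclude at most $2r_v$ members of $T_v$. At most $d_v$ terms have started in $T_v$, so the third condition excludes at most $d_v/r_v\le r_v$ members. At least $r_v$ members of $T_v$ are therefore eligible, and likewise at least $r_u$ members of $T_u$. This gives at least $r_ur_v\ge\min\{d_u,d_v\}$ eligible pairs. Fewer than $\min\{d_u,d_v\}$ calls have been made between the two teams, so one pair is unused.

At the end, the leader of each $T_v$ calls a new vertex, which then calls $v$. This gives $v$ its correct final state. By the Cauchy--Schwarz inequality, the number of vertices is at most
\[
2n+4\sum_v r_v\ \le\ 6n+4\sqrt{n\textstyle\sum_v d_v}\ =\ O(n^{3/2}).\qedhere
\]
\end{proof}

\subsection{Summary and discussions}
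\label{sec:summary}

An emulating graph always has at least $n$ vertices. Theorems~\ref{th:lower} and~\ref{th:upper} therefore give our main result.

\begin{corollary}\label{cor:main}
Let $n\geq2$ and $2\le m\le n(n-1)$. Consider the graphs of the strict setting with $n$ vertices whose reachability graph has at most $m$ arcs. The worst-case number of vertices needed to emulate their reachability by a happy graph is
\[
\Theta\left(n+\frac{m}{\kappa\log\kappa}\right).
\]
For $m=n(n-1)$ and $n\to\infty$, this is $\Theta(n^2/(\log n\log\log n))$. The same holds if the input is restricted to ``simple \& strict'' or extended to arbitrary digraphs. It also holds if ``happy'' is replaced by ``proper'', ``simple \& non-strict'', or ``non-strict''.
\end{corollary}

The same order answers the corresponding question for gossip. Let $N$ be least such that every $n\times n$ Boolean matrix is a submatrix of the final knowledge matrix of some sequence of calls on $N$ vertices. The construction of~\cite{FJK18} gives $N\le n(n+1)$.

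\begin{corollary}
This least $N$ is $\Theta(n^2/(\log n\log\log n))$.
\end{corollary}

\begin{proof}
For the upper bound, view the matrix as a bipartite digraph on $2n$ vertices and apply Theorem~\ref{th:upper}. For the lower bound, let $D$ be the reachability graph given by Theorem~\ref{th:lower} for $m=n(n-1)$. Suppose that the matrix of $D^\circ$ occurs in rows $x_1,\dots,x_n$ and columns $y_1,\dots,y_n$, where an entry is $1$ when $y_j$ knows $x_i$. Add $n$ vertices, the $i$-th of which calls $x_i$ before the sequence and $y_i$ after it. This proper graph emulates $D$ with $N+n$ vertices.
\end{proof}

The situation is different when the target setting is strict. Given a digraph, add two vertices $v^+$ and $v^-$ for each vertex $v$. Give label $1$ to the edges $vv^+$, label $2$ to the edges $u^+v^-$ for all arcs $(u,v)$, and label $3$ to the edges $v^-v$. A strict journey between two original vertices must use the labels $1,2,3$ in this order. So this simple graph emulates the digraph with $3n$ vertices. Table~\ref{tab:summary} collects the bounds.

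\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{l|c|c}
Target setting & From ``non-strict'' & From ``strict'' (simple or not)\\\hline
Happy; simple \& non-strict & $O(n^{3/2})$ & $\Theta\big(\frac{n^2}{\log n\log\log n}\big)$\\
Proper; non-strict & $n$ & $\Theta\big(\frac{n^2}{\log n\log\log n}\big)$\\
Simple \& strict & at most $3n$ & at most $3n$
\end{tabular}
\caption{\label{tab:summary}Worst-case number of vertices needed to emulate the reachability of a temporal graph on $n$ vertices.}
\end{table}

One entry of the table is not determined up to a constant factor.

\begin{open}
Can the reachability of every graph of the non-strict setting be emulated by a happy graph with $O(n)$ vertices?
\end{open}

The semaphore bound is stated in terms of the number $\mu$ of contacts, whereas Corollary~\ref{cor:main} uses the number of arcs. The graph of Theorem~\ref{th:lower} has one contact for every two arcs. So for fixed $\varepsilon>0$ and $\mu\le n^{2-\varepsilon}$, where $\kappa$ is bounded, the $n+2\mu$ vertices of the semaphore technique are optimal up to a factor depending on $\varepsilon$. For $\mu=\Omega(n^2)$, the optimal order is that of the mixing technique. Our bounds do not settle the range in between, because few contacts may create many arcs.

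\begin{open}
What is the worst-case number of vertices as a function of $n$ and $\mu$, when $\mu=n^{2-o(1)}$ and $\mu=o(n^2)$?
\end{open}

\section{Concluding remarks}
\label{sec:conclusion}

All the settings become equally expressive once auxiliary vertices are allowed, but the number of these vertices keeps the strict and non-strict settings far apart. We determined this number up to a constant factor at every density of the reachability graph. In the worst case, multiple labels and non-strict journeys save only a constant factor over happy graphs when emulating strict reachability.

The mixing technique preserves reachability only. Unlike the semaphore technique, it keeps no trace of the original vertices that a journey visits. It also relies on a pigeonhole argument over exponentially many mixers, and we do not know how to carry out this step efficiently.

\begin{open}[Efficient construction]
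Can a happy graph that meets the bounds of Theorem~\ref{th:upper} be computed in polynomial time?
\end{open}

Finally, the constants in our upper and lower bounds are far apart.

\begin{open}[Leading constant]
For unrestricted $m$, is the worst-case number of vertices asymptotic to $\alpha\,n^2/(\log n\log\log n)$ for some constant $\alpha$, and if so, what is $\alpha$?
\end{open}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AL02}
A.~Amit and N.~Linial.
Random graph coverings I: General theory and graph connectivity.
\emph{Combinatorica}, 22, 2002.

\bibitem{BDF15}
A.~E. Brouwer, J.~Draisma, and B.~J. Frenk.
Lossy gossip and composition of metrics.
\emph{Discrete \& Computational Geometry}, 53, 2015. arXiv:1405.5979.

\bibitem{CCS26}
D.~Carnevale, A.~Casteigts, and D.~Schindl.
Structural lemmas on temporal connectivity.
arXiv:2606.15606, 2026.

\bibitem{CCS24}
A.~Casteigts, T.~Corsini, and W.~Sarkar.
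Simple, strict, proper, happy: A study of reachability in temporal graphs.
\emph{Theoretical Computer Science}, 991, 2024. arXiv:2208.01720.

\bibitem{CDMZ26}
A.~Casteigts, M.~D\"oring, H.~Molter, and M.~Zehavi.
Minimum temporal spanners in happy graphs.
arXiv:2604.24227, 2026.

\bibitem{CKM26}
A.~Casteigts, C.~Komusiewicz, and N.~Morawietz.
On the hardness of finding temporally connected subgraphs of any size.
arXiv:2604.23226, 2026.

\bibitem{D25}
M.~D\"oring.
Simple, strict, proper, and directed: Comparing reachability in directed and undirected temporal graphs.
In \emph{ISAAC 2025}, LIPIcs 359, pages 27:1--27:21, 2025.

\bibitem{EMM25}
T.~Erlebach, O.~Michail, and N.~Morawietz.
Recognizing and realizing temporal reachability graphs.
arXiv:2503.15771, 2025.

\bibitem{FJK18}
P.~Fenner, M.~Johnson, and M.~Kambites.
NP-completeness in the gossip monoid.
\emph{International Journal of Algebra and Computation}, 28, 2018. arXiv:1606.01026.

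\bibitem{FS11}
J.~Fox and B.~Sudakov.
Dependent random choice.
\emph{Random Structures \& Algorithms}, 38, 2011.

\bibitem{JS13}
S.~Jukna and I.~Sergeev.
Complexity of linear Boolean operators.
\emph{Foundations and Trends in Theoretical Computer Science}, 9(1):1--123, 2013.

\bibitem{KKK02}
D.~Kempe, J.~Kleinberg, and A.~Kumar.
Connectivity and inference problems for temporal networks.
\emph{Journal of Computer and System Sciences}, 64, 2002.

\bibitem{KST54}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
\emph{Colloquium Mathematicum}, 3, 1954.

\bibitem{L56}
O.~B. Lupanov.
On rectifier and switching-and-rectifier circuits.
\emph{Doklady Akademii Nauk SSSR}, 111, 1956.

\end{thebibliography}
}

\end{document}
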